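# A short proof of the error bound for the Euler particle scheme with a singular kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Cazacu's convergence theorem for the Euler–Maruyama particle approximation of nonlinear Fokker–Planck equations with singular kernels. The proof consists of one estimate on scalar martingales and one pathwise Grönwall argument. It needs no stochastic integration in function spaces and no a priori bound on the mollified empirical measure. It also gives a better bound: the time-step error is $h^{\zeta/2}$ instead of $N^{d\alpha/\bar r}h^{\zeta/2}$. We deduce the companion estimate for the density of one particle, with the same improvement.

## 1. Setting and results

Fix $d\ge1$, $T>0$, $r\in[1,\infty]$, $\zeta\in(0,1]$ and $\alpha>0$. Write $\bar p$ for the conjugate exponent of $p$, $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, $[\cdot]_\gamma$ for the $\gamma$-Hölder seminorm, and
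$$\|f\|=\|f\|_1+\|f\|_r .$$
Let $g_c(t)=g_c(t,\cdot)$ be the centred Gaussian density with covariance $ctI$, and let $G_t=g_2(t)$ be the heat kernel. For a vector field $J$, put $\nabla G_t*J=\nabla\cdot(G_t*J)$.

We make the following assumptions.

**(H1)** The kernel $K:\mathbb R^d\to\mathbb R^d$ is in $L^{p_1}$ on the unit ball and in $L^{p_2}$ outside it, where $r\ge\max(\bar p_1,\bar p_2)$. Moreover $[K*f]_\zeta\le C\|f\|$ for all $f\in L^1\cap L^r$. With Hölder's inequality, this gives
$$\big\||K|*|f|\big\|_\infty+[K*f]_\zeta\le C\|f\|. \tag{1}$$

**(H2)** The function $u\in C([0,T];L^1\cap L^r)$ is a mild solution of $\partial_tu=\Delta u-\nabla\cdot(u\,K*u)$. That is, with $b_t=K*u_t$,
$$u_t=G_t*u_0-\int_0^t\nabla G_{t-s}*(b_su_s)\,ds. \tag{2}$$

**(H3)** The cut-off $F:\mathbb R^d\to\mathbb R^d$ is Lipschitz, $|F|\le B$, and $F(b_t(x))=b_t(x)$ for all $t\le T$ and all $x$.

**(H4)** For each $N$, the $W^1,\dots,W^N$ are independent Brownian motions, independent of $\mathcal F_0=\sigma(X_0^1,\dots,X_0^N)$. For every $n\ge1$, $\sup_{N,j}\mathbb E|X^j_0|^n<\infty$.

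Let $V$ be a smooth, compactly supported probability density. Put $\delta=N^{-\alpha}$ and $V_\delta=\delta^{-d}V(\cdot/\delta)$. For a time step $h>0$, put $\underline s=h\lfloor s/h\rfloor$. The scheme is
$$X^j_t=X^j_0+\int_0^t\beta^j_s\,ds+\sqrt2\,W^j_t,\qquad \beta^j_s=F\big(K*v_{\underline s}(X^j_{\underline s})\big),$$
where $v$ is the mollified empirical measure:
$$v_t=\frac1N\sum_{j=1}^N\varphi^j_t,\qquad \varphi^j_t=V_\delta(\cdot-X^j_t).$$
The error is $z_t=v_t-u_t$. Finally, set
$$q=\max(r,2),\qquad \sigma=\frac12-\frac{\alpha d}{\bar q}=\frac12\Big(1-\alpha\big(d+\max\{0,d(1-2/r)\}\big)\Big).$$
Constants $C$ are deterministic. They never depend on $N$, $h$, the particle index, or the time, space and frequency variables.

### Previous results

The best previous result I know for this scheme is the main theorem of Cazacu [C, Theorem 2.5]. With $\rho=\min(\alpha\zeta,\sigma)$, it states that for all $m\ge1$ and $\varepsilon>0$,
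$$\Big\|\sup_{t\le T}\|z_t\|\Big\|_{L^m(\Omega)}\le C\Big(\big\|\|z_0\|\big\|_{L^m(\Omega)}+N^{-\rho+\varepsilon}+N^{d\alpha/\bar r}h^{\zeta/2}\Big). \tag{3}$$
Its hypotheses are (H1)–(H4) with a particular form of $F$, together with $\sigma>0$ and uniform moment bounds on $\|v_0\|_r$. The proof in [C, §3.2] ends with the larger factor $N^{2d\alpha/\bar r}$; our target is the stronger, stated form (3). Theorem 2.6 of [C] transfers the rate to the density of one particle, following Jourdain and Menozzi [JM].

The mollified particle system goes back to Oelschläger [O], and the semigroup approach to Flandoli, Leimbach and Olivera [FLO]. The continuous-time version of (3) is due to Olivera, Richard and Tomašević [ORT, Theorem 1.3]. The proof in [C] rests on two substantial ingredients taken or adapted from [ORT]:

- A maximal estimate for an infinite-dimensional stochastic convolution [C, Lemma 3.1]. Its proof, in [ORT, Appendix A.2], uses Banach-space martingale inequalities, estimates of the time increments of the convolution, and separate weighted stochastic estimates for $L^1$.
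- An a priori bound on all moments of $\sup_t\|v_t\|$ [C, Proposition 3.2].

Related work does not give (3). The energy method of Knorst, Olivera and de Souza [KOS] avoids the stochastic convolution, on the torus and in continuous time, but loses a factor $N^\alpha$ in the noise term. The extensions to kinetic equations [HJMRZ] and to uniform-in-time bounds [CRT] do not discretize time.

### What is new

Fix $\varepsilon>0$ and put
$$\eta=N^{-\alpha\zeta}+N^{-\sigma+\varepsilon}+h^{\zeta/2}.$$

**Theorem 1.** *Assume (H1)–(H4) and let $m\ge1$. There is a constant $C$ such that, for all $N\ge1$ and $h>0$,*
$$\sup_{t\le T}\|z_t\|\le C\|z_0\|+R\quad\text{almost surely},$$
*where $R\ge0$ is a random variable with $\|R\|_{L^m(\Omega)}\le C\eta$. In particular, (3) holds with the factor $N^{d\alpha/\bar r}$ replaced by $1$.*

**Theorem 2.** *Assume also that each $X_0^j$ has density $u_0$. Let $c>2$ and $1<p<d/(d-1)$. There is a constant $C$ such that, for all $N,h,j$ and $t\in(0,T]$, the variable $X^j_t$ has a density $f^j_t$ and*
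$$|f^j_t-u_t|\le C\Big(\big\|\|z_0\|\big\|_{L^{\bar p}(\Omega)}+\eta\Big)\big(g_{c/p}(t)*u_0\big)^{1/p}\quad\text{a.e.}$$

These statements contain Theorems 2.5 and 2.6 of [C]. For the planar Keller–Segel example in [C, §4.3], the rate $N^{-1/6}+N^{1/3}h^{1/2}$ becomes $N^{-1/6}+h^{1/2}$, up to arbitrarily small losses in the exponents. So a step $h\approx N^{-1/3}$ suffices in place of $h\approx N^{-1}$.

We keep the Duhamel formulation of [FLO, ORT, C]. Three changes shorten the proof.

1. We estimate the noise one Fourier mode at a time. The supremum in time is taken for a scalar process, and the Hausdorff–Young inequality then gives the exponent $\sigma$, including when $r=\infty$.
2. We define the noise pathwise, as the remainder in Duhamel's formula. Its spatial tails can be read off from this definition, so $L^1$ needs no further martingale estimate.
3. We compare each particle's drift directly with the deterministic field $b$. This merges the nonlinear, mollification and discretization errors into one term and removes the need for an a priori bound.

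Reductions of particle noise to Ornstein–Uhlenbeck-type processes, and Fourier estimates of it, appear in negative Sobolev norms in [BC1, BC2]. The integration by parts in Section 2 is a classical device for stochastic convolutions.

Besides Itô's formula and elementary integral inequalities, we use two textbook facts.

**(HY)** For $2\le\ell\le\infty$, $\|f\|_\ell\le C\|\hat f\|_{\bar\ell}$, where $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$.

**(BK)** If $Y$ is a continuous real martingale on $[0,T]$ with $d\langle Y\rangle_t\le a^2dt$ for a constant $a\ge0$, then $\|[Y]_\gamma\|_{L^m(\Omega)}\le C_{\gamma,m,T}\,a$ for all $0<\gamma<1/2$ and $m\ge1$.

The second is the scalar Burkholder–Davis–Gundy bound $\|Y_t-Y_s\|_{L^n(\Omega)}\le C_na|t-s|^{1/2}$ followed by Kolmogorov's criterion [RY, Theorems IV.4.1 and I.2.1].

We also note that, by scaling,
$$\|\nabla G_\tau\|_1\le C\tau^{-1/2},\qquad \|\nabla G_\tau\|\le C\tau^{-(d+1)/2}\qquad(0<\tau\le T). \tag{4}$$

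Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. The noise

Define, path by path,
$$J_s=\frac1N\sum_j\beta^j_s\varphi^j_s,\qquad M_t=v_t-G_t*v_0+\int_0^t\nabla G_{t-s}*J_s\,ds. \tag{5}$$
Then $|J_s|\le Bv_s$, and $M$ is a continuous path in $L^1\cap L^\infty$.

**Lemma 3.** *For every $m\ge2$, $\ \big\|\sup_{t\le T}\|M_t\|\big\|_{L^m(\Omega)}\le CN^{-\sigma+\varepsilon}$.*

*Proof.* Choose $\theta\in(0,1)$ with $\alpha\theta\le\varepsilon/2$, and let $\gamma=(1-\theta)/2$.

*One mode.* Fix $\xi\ne0$ and put $\lambda=|\xi|^2$. We have $\hat\varphi^j_t(\xi)=\hat V(\delta\xi)e^{-i\xi\cdot X^j_t}$. Itô's formula for $e^{\lambda t-i\xi\cdot X^j_t}$ therefore gives, almost surely for all $t$,
$$\hat M_t(\xi)=\hat V(\delta\xi)\int_0^te^{-\lambda(t-s)}dY_s,\qquad Y_t=-\frac{i\sqrt2}N\sum_j\int_0^te^{-i\xi\cdot X^j_s}\,\xi\cdot dW^j_s .$$
Integrating by parts,
$$\Big|\int_0^te^{-\lambda(t-s)}dY_s\Big|=\Big|\int_0^\infty\lambda e^{-\lambda\tau}\big(Y_t-Y_{(t-\tau)_+}\big)\,d\tau\Big|\le C\lambda^{-\gamma}[Y]_\gamma .$$
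Since the $W^j$ are independent, the real and imaginary parts of $Y$ satisfy (BK) with $a^2=2\lambda/N$. Hence
$$\Big\|\sup_{t\le T}|\hat M_t(\xi)|\Big\|_{L^m(\Omega)}\le CN^{-1/2}|\xi|^\theta|\hat V(\delta\xi)|.$$

*The $L^\ell$ norm for $2\le \ell\le\infty$.* Apply (HY), move the supremum inside the $\xi$-integral, and use Minkowski's integral inequality, which applies because $\bar\ell\le2\le m$. Since $\hat V$ is a Schwartz function,
$$\Big\|\sup_{t\le T}\|M_t\|_\ell\Big\|_{L^m(\Omega)}\le CN^{-1/2}\big\||\xi|^\theta\hat V(\delta\xi)\big\|_{\bar\ell}\le CN^{-\frac12+\frac{\alpha d}{\bar\ell}+\frac\varepsilon2}. \tag{6}$$

*The $L^1$ norm.* Let $w(x)=(1+|x|)^{d/\varepsilon}$. Then $w(x+y)\le w(x)w(y)$, and for $\tau\le T$ we have $\|wG_\tau\|_1\le C$ and $\|w\nabla G_\tau\|_1\le C\tau^{-1/2}$. So (5) and $|J_s|\le Bv_s$ give
$$\sup_{t\le T}\|wM_t\|_1\le C\sup_{t\le T}\|wv_t\|_1\le\frac CN\sum_j\sup_{t\le T}w(X^j_t).$$
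The right side is bounded in $L^m(\Omega)$ by (H4), because $|X^j_t|\le|X^j_0|+BT+\sqrt2|W^j_t|$. Split $\mathbb R^d$ at radius $N^{\varepsilon/d}$ and use Cauchy–Schwarz on the ball:
$$\|M_t\|_1\le CN^{\varepsilon/2}\|M_t\|_2+N^{-1}\|wM_t\|_1 .$$
Finally, $\|M_t\|_r\le\|M_t\|_1+\|M_t\|_q$. The lemma follows from (6) with $\ell=2$ and $\ell=q$, since $\bar q\le2$. ∎

## 3. Proof of Theorem 1

Fix $k\ge\max(m,2d,5)$. Subtracting (2) from (5) gives
$$z_t=G_t*z_0+M_t-\int_0^t\nabla G_{t-s}*(J_s-b_su_s)\,ds. \tag{7}$$

**Step 1: compare the drifts with $b$.** For $s\le t$, (2) and (4) give $\|u_t-G_{t-s}*u_s\|\le C\sqrt{t-s}$. By (1), it follows that $\|b_t-G_{t-s}*b_s\|_\infty\le C\sqrt{t-s}$. Also $[b_s]_\zeta\le C$, so $\|G_{t-s}*b_s-b_s\|_\infty\le C(t-s)^{\zeta/2}$. Therefore
$$|b_t(x)-b_s(y)|\le C\big(|t-s|^{\zeta/2}+|x-y|^\zeta\big). \tag{8}$$

Put
$$a^j_s=|\beta^j_s-b_s(X^j_s)|+\delta^\zeta,\qquad \Theta^j_s=\delta^\zeta+h^{\zeta/2}+|X^j_s-X^j_{\underline s}|^\zeta .$$
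Since $b=F(b)$ and $K*v=b+K*z$, assumption (H3) and the bounds (1) and (8) give
$$a^j_s\le 2B+1,\qquad a^j_s\le C\big(\|z_{\underline s}\|+\Theta^j_s\big). \tag{9}$$
The drift is bounded and $s-\underline s\le\min(h,T)$, so
$$\|\Theta^j_s\|_{L^n(\Omega)}\le C_n\,\eta\qquad\text{for every }n\ge1. \tag{10}$$
On the support of $\varphi^j_s$ we have $|x-X^j_s|\le C\delta$, and hence $|\beta^j_s-b_s(x)|\le Ca^j_s$. Thus
$$|J_s-b_su_s|=\Big|b_sz_s+\frac1N\sum_j(\beta^j_s-b_s)\varphi^j_s\Big|\le B|z_s|+\frac CN\sum_ja^j_s\varphi^j_s. \tag{11}$$

**Step 2: apply the heat kernel.** Let $D_s=\big(\frac1N\sum_j(a^j_s)^k\big)^{1/k}$. For $0<\tau\le T$, use the inequality $a\le L+L^{1-k}a^k$ with $L=D_s\tau^{-1/4}$. Young's inequality and $\|\varphi^j_s\|_1=1$ give
$$\begin{aligned}
\Big\||\nabla G_\tau|*\frac1N\sum_ja^j_s\varphi^j_s\Big\|
&\le L\,\|\nabla G_\tau\|_1\|v_s\|+L^{1-k}D_s^k\,\|\nabla G_\tau\|\\
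&\le C\tau^{-3/4}D_s\big(\|v_s\|+1\big)\\
&\le C\tau^{-3/4}\big(D_s+\|z_s\|\big).
\end{aligned} \tag{12}$$
The second line uses (4) and $k\ge2d$. The third uses $\|v_s\|\le\|u_s\|+\|z_s\|$ and $D_s\le2B+1$.

**Step 3: Grönwall.** Let
$$H=\Big(\int_0^T\frac1N\sum_j(\Theta^j_s)^k\,ds\Big)^{1/k}.$$
By (10), $\|H\|_{L^k(\Omega)}\le C\eta$. By (9) and Hölder's inequality in time, with $k>4$,
$$\int_0^t(t-s)^{-3/4}D_s\,ds\le CH+C\int_0^t(t-s)^{-3/4}\|z_{\underline s}\|\,ds.$$
Insert this, (11) and (12) into (7). With $Q=\|z_0\|+\sup_{t\le T}\|M_t\|+CH$, we obtain
$$\|z_t\|\le Q+C_0\int_0^t(t-s)^{-3/4}\big(\|z_s\|+\|z_{\underline s}\|\big)\,ds .$$
Choose $\lambda$ so large that $2C_0\int_0^\infty\tau^{-3/4}e^{-\lambda\tau}d\tau\le\frac12$. The quantity $S=\sup_{t\le T}e^{-\lambda t}\|z_t\|$ is finite, because $\|v_t\|\le\|V_\delta\|$. Since $\underline s\le s$, the last display gives $S\le Q+S/2$. Hence
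$$\sup_{t\le T}\|z_t\|\le2e^{\lambda T}\Big(\|z_0\|+\sup_{t\le T}\|M_t\|+CH\Big).$$
Lemma 3, applied with exponent $k$, and the bound on $H$ complete the proof. ∎

With $h=0$ and $\underline s=s$, the same argument proves the continuous-time result [ORT, Theorem 1.3].

## 4. Proof of Theorem 2

As in [JM, C], we use Duhamel's formula for the law of one particle. The following comparison lemma gives both a Gaussian upper bound and the final estimate.

**Lemma 4.** *Let $\nu$ be a probability measure, let $c>2$, $1\le p<\infty$ and $A\ge0$, and put $\Phi_t=(g_{c/p}(t)*\nu)^{1/p}$. Let $U\ge0$ be measurable with $\sup_{0<t\le T}\|U_t\|_1<\infty$. Suppose that, for each $t\in(0,T]$,*
$$U_t\le A\Phi_t+B\int_0^t|\nabla G_{t-s}|*U_s\,ds\quad\text{a.e.}$$
*Then $U_t\le CA\Phi_t$ a.e., where $C$ depends only on $d,c,p,B,T$.*

*Proof.* By Hölder's inequality and scaling,
$$|\nabla G_\tau|*\Phi_s\le\big\|\nabla G_\tau\;g_{c/p}(\tau)^{-1/p}\big\|_{\bar p}\,\big(g_{c/p}(\tau)*\Phi_s^p\big)^{1/p}=C_1\tau^{-1/2}\Phi_{s+\tau},$$
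and $C_1<\infty$ because $c>2$. Choose $\lambda$ so large that
$$B\max(C_1,\|\nabla G_1\|_1)\int_0^\infty\tau^{-1/2}e^{-\lambda\tau}\,d\tau\le\tfrac12 .$$
Put $Z_t=(e^{-\lambda t}U_t-2A\Phi_t)_+$. Substituting $U_s\le e^{\lambda s}(2A\Phi_s+Z_s)$ into the hypothesis gives
$$Z_t\le B\int_0^te^{-\lambda(t-s)}|\nabla G_{t-s}|*Z_s\,ds.$$
Integrating in space yields $\sup_t\|Z_t\|_1\le\frac12\sup_t\|Z_t\|_1$. So $Z_t=0$ a.e. for every $t$. ∎

Fix a particle and drop the index $j$.

**Step 1: a Gaussian upper bound.** Let $\nu$ be the law of $X_0$. For $\psi\in C_c^\infty$, apply Itô's formula to $s\mapsto G_{t-s}*\psi(X_s)$ and take expectations. Fubini's theorem applies by (4). It shows that $X_t$ has the density
$$f_t(x)=G_t*\nu(x)-\int_0^t\mathbb E\big[\beta_s\cdot\nabla G_{t-s}(x-X_s)\big]\,ds. \tag{13}$$
Let $\kappa>2$. Since $|\beta|\le B$ and $G_t\le Cg_\kappa(t)$, Lemma 4 with $(c,p)=(\kappa,1)$ gives $f_t\le Cg_\kappa(t)*\nu$.

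This argument works for any initial law, with the same constant. We may therefore apply it under $\mathbb P(\cdot\mid E)$ for every $E\in\mathcal F_0$ of positive probability. It follows that, for every Borel function $\psi\ge0$,
$$\mathbb E[\psi(X_s)\mid\mathcal F_0]\le C\,(g_\kappa(s)*\psi)(X_0). \tag{14}$$

**Step 2: the error.** Now $\nu=u_0$. Put
$$\Phi_t=(g_{c/p}(t)*u_0)^{1/p},\qquad \mathcal E=\big\|\|z_0\|\big\|_{L^{\bar p}(\Omega)}+\eta.$$
Subtracting (2) from (13), we see that $U_t=|f_t-u_t|$ satisfies
$$U_t\le I_t+B\int_0^t|\nabla G_{t-s}|*U_s\,ds,\qquad I_t(x)=\int_0^t\mathbb E\big[a_s\,|\nabla G_{t-s}|(x-X_s)\big]\,ds.$$
By Lemma 4, it suffices to prove that $I_t\le C\mathcal E\,\Phi_t$.

The assumption on $p$ means that $d<\bar p<\infty$. Choose $n\ge\bar p$ so large that $\kappa:=c/\bar n>2$, and put $A_s=\mathbb E[a_s^n\mid\mathcal F_0]^{1/n}$. By (9), (10) and Theorem 1 with $m=n$,
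$$a_s\le C(\|z_0\|+R+\Theta_s),\qquad \|R+\Theta_s\|_{L^n(\Omega)}\le C\eta.$$
Since $\|z_0\|$ is $\mathcal F_0$-measurable and $\bar p\le n$, this gives $\|A_s\|_{L^{\bar p}(\Omega)}\le C\mathcal E$.

The explicit form of the Gaussian density gives
$$|\nabla G_\tau|\le C\tau^{-\frac12-\frac d{2n}}g_\kappa(\tau)^{1/\bar n},\qquad g_\kappa(t)^{1/\bar n}=Ct^{\frac d{2n}-\frac d{2\bar p}}\,g_{c/p}(t)^{1/p}.$$
The first relation, the conditional Hölder inequality and (14) yield
$$\mathbb E\big[a_s|\nabla G_{t-s}|(x-X_s)\,\big|\,\mathcal F_0\big]\le CA_s\,(t-s)^{-\frac12-\frac d{2n}}\,g_\kappa(t,x-X_0)^{1/\bar n}.$$
Use the second relation, take expectations with Hölder exponents $\bar p$ and $p$, and integrate in $s$. Since $n\ge\bar p>d$,
$$I_t\le C\mathcal E\,\Phi_t\;t^{\frac d{2n}-\frac d{2\bar p}}\int_0^t(t-s)^{-\frac12-\frac d{2n}}\,ds\le C\mathcal E\,t^{\frac12-\frac d{2\bar p}}\,\Phi_t\le C\mathcal E\,\Phi_t .$$
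This proves Theorem 2. ∎
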